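# Sharp strong ergodicity for Bernoulli shifts of bounded algebraic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panagiotopoulos and Shani proved that the Bernoulli shift of a locally finite, $(n+1)$-free permutation group $P$ is generically ergodic relative to the injective shift of every group $Q$ of algebraic dimension at most $n$. We remove local finiteness, weaken freeness, and prove the conclusion for measure as well as category. For locally finite $P$ our hypothesis is necessary and sufficient. Under disjoint 3-amalgamation, the category statement extends to all free Borel actions of $Q$. We also answer the three questions left open in their paper.

## 1. Introduction

Let $P\le \mathrm{Sym}(\mathbb N)$ be closed. It acts on $X=\mathbb R^{\mathbb N}$ by $(gx)(a)=x(g^{-1}a)$. Write $E(P)$ for the orbit relation and $E_{\rm inj}(P)$ for its restriction to the set $I$ of injective sequences. Let $\mu$ be the product of standard Gaussian measures on $X$.

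We say that $E_{\rm inj}(P)$ is *generically ergodic relative to* $E'$ if every Baire measurable homomorphism to $E'$ maps a comeager set into one class. It is *$\mu$-ergodic relative to* $E'$ if every $\mu$-measurable homomorphism maps a conull set into one class.

For finite $F\subseteq\mathbb N$, let $P_F$ be the pointwise stabilizer and $[F]$ the union of the finite $P_F$-orbits. This defines a finitary closure operator. A closure operator has *dimension $\le n$* if among any $n+1$ points one lies in the closure of the others. It is *locally finite* if finite sets have finite closures. We apply both terms to $P$. The group is *$m$-free* if for every finite $F$ there are $g_0,\dots,g_{m-1}\in P$ with $[g_iF]\cap[\bigcup_{j\ne i}g_jF]=\emptyset$ for all $i$.

### Previous results

**Theorem** (Panagiotopoulos–Shani [PS, Theorem 2]). *If $P$ is locally finite and $(n+1)$-free and $\dim Q\le n$, then $E_{\rm inj}(P)$ is generically ergodic relative to $E_{\rm inj}(Q)$.*

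Their Theorem 20 allows as target the injectively labelled models of an $\mathcal L_{\omega_1\omega}$-sentence whose models have first-order algebraic dimension $\le n$. I know of no later improvement for general $P$. For $P=\mathrm{Sym}(\mathbb N)$, whose injective shift is bireducible with $=^+$, Kanovei, Sabok and Zapletal [KSZ] proved generic ergodicity relative to every analytic equivalence relation to which $=^+$ does not reduce. Allison [A] characterized the non-Archimedean groups whose actions can classify $=^+$.

The main examples are due to Baldwin, Koerwien and Laskowski [BKL]. For $n\ge2$, let $\mathcal K_n$ consist of the finite structures, with $n$-ary relations $R_j$ and $n$-ary functions $s_j$ for $j\in\mathbb N$, such that:

- the $R_j$ partition the $n$-tuples;
- $R_j(\bar a)$ implies $s_i(\bar a)=a_1$ for $i>j$;
- substructure generation has dimension $\le n$.

This is a Fraïssé class with disjoint $k$-amalgamation for $k\le n$. Let $\mathcal N_n$ be its limit. The group $Q_n=\mathrm{Aut}(\mathcal N_n)$ is locally finite, $n$-free and of dimension $n$ [PS, Example 12]. Put $\mathsf{BKL}_n=E_{\rm inj}(Q_n)$.

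### New results

**Definition.** $P$ is *weakly $m$-free* if for every nonempty set $C=[F]$ with $F$ finite there are $g_0,\dots,g_{m-1}\in P$ such that:

- **(W1)** if $a,b\in C$ and $g_ia=g_jb$, then $a=b$;
- **(W2)** for each $i$, the set $g_iC\cap[\bigcup_{j\ne i}g_jC]$ is a finite proper subset of $g_iC$.

Every $m$-free group is weakly $m$-free.

A pair $y=(u,\mathcal N)$, with $u\in I$ and $\mathcal N$ a structure on $\mathbb N$ in a fixed countable language, determines by transport a structure $\mathcal B_y$ on $B_y=u(\mathbb N)\subseteq\mathbb R$. A *labelled class* is a Borel set $Y$ of such pairs, with the equivalence relation $\mathcal B_y=\mathcal B_{y'}$.

The class has *dimension $\le n$* if there are Borel maps $\phi_k:Y\times\mathbb R^n\to\mathbb R$, $k\in\mathbb N$, depending on $y$ only through $\mathcal B_y$, such that for all $y\in Y$ and $b_0,\dots,b_n\in B_y$,
$$b_i=\phi_k\big(y,(b_j)_{j\ne i}\big)\quad\text{for some }i,k.$$
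This covers all the targets in [PS], including $E_{\rm inj}(Q)$ for $\dim Q\le n$. Indeed, for each formula and each $l$, take the map returning the $l$-th smallest solution when the solution set is finite.

**Theorem A.** *Let $P\le\mathrm{Sym}(\mathbb N)$ be closed and let $n\ge0$.*

1. *If $P$ is weakly $(n+1)$-free, then $E_{\rm inj}(P)$ is both generically ergodic and $\mu$-ergodic relative to every labelled class of dimension $\le n$.*
2. *If $P$ is locally finite, the following are equivalent:*
   - *(a) $P$ is weakly $(n+1)$-free;*
   - *(b) $E_{\rm inj}(P)$ is generically ergodic relative to $E_{\rm inj}(Q)$ whenever $\dim Q\le n$;*
   - *(c) $E_{\rm inj}(P)$ is $\mu$-ergodic relative to $E_{\rm inj}(Q)$ whenever $\dim Q\le n$.*

   *For $n\ge2$ it suffices in (b) and (c) to test the single group $Q=Q_n$.*

The hypothesis is strictly weaker than that of [PS], even among locally finite groups (Section 5). I do not claim the converse without local finiteness.

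The converse rests on a universality theorem. A labelled class has *locally finite dimension $\le n$* if each $B_y$ carries a locally finite, finitary closure operator of dimension $\le n$, which is Borel in $y$ and depends only on $\mathcal B_y$.

**Theorem B.** *For $n\ge2$, every labelled class of locally finite dimension $\le n$ is Borel reducible to $\mathsf{BKL}_n$. In particular, $\mathsf{BKL}_2<_B\mathsf{BKL}_3<_B\cdots$.*

The reductions $\mathsf{BKL}_n\le_B\mathsf{BKL}_{n+1}$ were left open in [PS]. Strictness is their Corollary 3.

Question 6 of [PS] asks whether the target can be the full shift $E(Q)$. It cannot, but for many $P$ it can be any free action of $Q$.

**Theorem C.**

1. *Let $P$ be the automorphism group of the limit of a Fraïssé class of finite structures with disjoint 2- and 3-amalgamation. If $P$ is weakly $(n+1)$-free and $\dim Q\le n$, then $E_{\rm inj}(P)$ is generically ergodic relative to the orbit relation of every free Borel action of $Q$. This applies to $P=Q_m$ for $m\ge\max(3,n+1)$.*
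2. *For no $P$ and no $n\geq 2$ is $E_{\rm inj}(P)$ generically ergodic relative to $E(Q_n)$.*

Finally, identify $\mathbb R$ with $2^{\mathbb N}$ by a Borel bijection. Given Borel maps $f_m:\mathbb R\to\mathbb R$, join two reals if one is an $f_m$-image of the other. Let $Z$ be the set of injective sequences enumerating cliques. If there is an uncountable clique, call ${=^+}{\restriction}Z$ a *Zapletal relation*. It is unpinned [Z], and $\mathsf{BKL}_2$ does not reduce to it [PS, Theorem 4].

Question 5 of [PS] asks whether ${=^+}{\restriction}Z\le_B\mathsf{BKL}_2$ and, if not, whether the two form a basis for the unpinned relations. The maps $f_m$ are not specified there, and the first answer depends on them. Define the *columns* of $z$ by $(z)_m(i)=z(2^m(2i+1)-1)$.

**Theorem D.**

1. *If every column of every $z$ is among the $f_m(z)$, then ${=^+}{\restriction}Z$ and $\mathsf{BKL}_2$ are Borel incomparable. This includes the graph of Turing comparability.*
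2. *Some Zapletal relation is Borel reducible to $\mathsf{BKL}_2$.*
3. *If a Zapletal relation is not reducible to $\mathsf{BKL}_2$, the two do not form a basis for the unpinned Borel equivalence relations.*

The proof of Theorem A(1) follows the support strategy of [PS], with zero–one laws in place of symmetric models.

## 2. Four lemmas

Fix one meaning of *small*: meager or $\mu$-null. "Almost all" means outside a small set. Both ideals satisfy Fubini's theorem and the countable chain condition, and smallness of a section of a Borel set is a Borel condition [K, 8.41, 16.1, 17.25].

A Borel function on $X$ *depends only on* $S\subseteq\mathbb N$ if it is almost equal to a Borel function of $x|S$. A function $b$ is *almost $H$-invariant* if, for each $g\in H$, we have $b(gx)=b(x)$ for almost all $x$. The same terms apply to sets. A *box on $S$* is a product $\prod_aU_a$ of nonempty open intervals with $U_a=\mathbb R$ outside a finite subset of $S$.

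Neumann's lemma says that a group with only infinite orbits can move any finite set off any other. Applied to a finite-index subgroup of $P_F$ acting on $\mathbb N\setminus[F]$, it gives:

**(N)** For finite $F,K,L$, some $g\in P_F$ fixes $K\cap[F]$ pointwise and moves $K\setminus[F]$ off $L$.

The first lemma is a Hewitt–Savage type law.

**Lemma 1.** *An almost $P_F$-invariant Borel function depends only on $[F]$.*

*Proof.* It suffices to treat an almost invariant Borel set $A$.

For category, let $O$ be the regular open set almost equal to $A$. It is $P_F$-invariant. Let $U\subseteq O$ be a box, and let $U'$ keep only its constraints on $[F]$. By (N), every box inside $U'$ meets some $gU$ with $g\in P_F$. Hence $U'\subseteq\operatorname{int}\overline O=O$. So $O$ is a union of boxes on $[F]$.

For measure, choose $A'$ depending on a finite set $K$ with $\mu(A\triangle A')<\varepsilon$. Let $p,p'$ be the conditional probabilities of $A,A'$ given $x|[F]$. Take $g$ from (N) with $L=K$. Then $A'$ and $gA'$ are conditionally independent, each with conditional probability $p'$. Therefore
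$$2\int p'(1-p')\,d\mu=\mu(A'\triangle gA')\le2\varepsilon .$$
Since $\|p-p'\|_1\le\varepsilon$ and $\varepsilon$ is arbitrary, $p\in\{0,1\}$ almost everywhere. ∎

**Lemma 2.** *Suppose $b,c:X\to\mathbb R$ depend only on $S,T$ respectively and agree on a non-small Borel set $A$. Then $b$ agrees on a non-small subset of $A$ with a function depending only on $S\cap T$.*

*Proof.* Write $x=(z,v,w)$, with coordinates in $S\cap T$, $S\setminus T$ and $\mathbb N\setminus S$. We may assume $b=b(z,v)$ and $c=c(z,w)$. The set
$$H=\{(z,r):\{v:b(z,v)=r\}\text{ is not small}\}$$
is Borel with countable sections. By Lusin–Novikov, it is covered by the graphs of countably many Borel functions of $z$.

For fixed $(z,w)$, the set of $v$ with $b(z,v)=c(z,w)$ and $(z,b(z,v))\notin H$ is small. By Fubini, $(z,b(x))\in H$ for almost all $x\in A$. So one of the countably many functions works. ∎

The next lemma is a form of Hjorth's orbit continuity lemma (see [A, §2]), with a counterpart for measure.

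**Lemma 3.** *Let $u_k:X\to\mathbb R$ be Borel and put $B(x)=\{u_k(x):k\in\mathbb N\}$. Suppose that for each $g\in P$ we have $B(gx)=B(x)$ for almost all $x$. Given $k$ and a non-small Borel set $A$, there are a finite $F$ and an almost $P_F$-invariant Borel function agreeing with $u_k$ on a non-small subset of $A$.*

*Proof.* For category, fix $l$ and a coset $hP_F$. Put $b(x)=r$ if $u_l(gx)=r$ for comeager many $g\in hP_F$, and put $b(x)=0$ if there is no such $r$. This function is Borel and $P_F$-invariant, and there are countably many such functions.

By Kuratowski–Ulam, for almost all $x$ we have $u_k(x)\in B(gx)$ for comeager many $g$. For such $x$, some set $\{g:u_l(gx)=u_k(x)\}$ is comeager in a coset $hP_F$. So one of our functions works.

For measure, give $\tilde X=\{(x,r):r\in B(x)\}$ the measure obtained by integrating counting measure against $\mu$. The formula $(g\xi)(x,r)=\xi(g^{-1}x,r)$ defines a unitary representation of $P$ on the separable space $L^2(\tilde X)$. Its matrix coefficients are Borel, so it is continuous [K, 9.10].

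Let $\xi$ be the indicator of the graph of $u_k$. Choose $F$ with $\|g\xi-\xi\|\le\varepsilon$ for all $g\in P_F$. The vector $\eta$ of least norm in the closed convex hull of $P_F\xi$ is $P_F$-fixed, and $\|\eta-\xi\|\le\varepsilon$.

The set $\{r\in B(x):\eta(x,r)>1/2\}$ is almost surely finite. Let $b(x)$ be its least element, or $0$ if there is none. Then $b$ is almost $P_F$-invariant. It equals $u_k$ whenever $\sum_r|\eta(x,r)-\xi(x,r)|^2<1/4$, hence outside a set of measure at most $4\varepsilon^2$. Take $4\varepsilon^2<\mu(A)$. ∎

**Lemma 4.** *If a non-small Borel set $A$ depends only on $C$, and $g_0,\dots,g_n$ satisfy (W1) for $C$, then $\bigcap_i g_iA$ is non-small.*

*Proof.* Choose a box $U$ on $C$ in which $A$ is comeager, respectively has relative measure greater than $n/(n+1)$. By (W1), $U^*=\bigcap_i g_iU$ is a box whose side at $g_ia$ is exactly $U_a$, for every $a\in C$. So each $g_iA$ is comeager in $U^*$, respectively has relative measure greater than $n/(n+1)$ there. ∎

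## 3. Proof of Theorem A(1)

Let $f$ be a Baire measurable, respectively $\mu$-measurable, homomorphism into a labelled class of dimension $\le n$. After a change on a small set, $f$ is a Borel map on $X$ and $\mathcal B(x)=\mathcal B_{f(x)}$ is almost $P$-invariant. Write $B(x)=\{u_k(x):k\in\mathbb N\}$ for its universe.

Let $D$ be the set of reals $r$ for which $\{x:r\in B(x)\}$ is non-small. Each such $r$ is the value of some $u_k$ on a non-small set, so $D$ is countable. Call a Borel function $b:X\to\mathbb R$ *active* if
$$A_b=\{x:b(x)\in B(x)\setminus D\}$$
is non-small. No constant function is active.

**Claim.** Suppose $b$ is active, is almost $P_F$-invariant, and depends only on $S\subseteq C=[F]$. Then there is a finite closed set $C'\subsetneq C$ such that some active function depends only on $S\cap C'$.

*Proof.* Since $b$ is not almost constant, $C\ne\emptyset$. Take $g_0,\dots,g_n$ satisfying (W1) and (W2), and put $b_i(x)=b(g_i^{-1}x)$.

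The set $A_b$ is almost $P_F$-invariant. By Lemmas 1 and 4, there is a non-small set on which all the $b_i(x)$ lie in $B(x)\setminus D$. On a non-small subset, for some fixed $i$ and $k$,
$$b_i(x)=c(x):=\phi_k\big(f(x),(b_j(x))_{j\ne i}\big).$$
Put $G=\bigcup_{j\ne i}g_jF$. The function $c$ is almost $P_G$-invariant, so it depends only on $[G]$ by Lemma 1. The function $b_i$ depends only on $g_iS$.

Lemma 2 gives an active function depending only on $g_iS\cap[G]$. Compose it with $g_i$ and take $C'=C\cap g_i^{-1}[G]$. This set is closed, and it is finite and proper by (W2). ∎

Suppose that $B(x)\not\subseteq D$ on a non-small set. Lemma 3 gives an active, almost $P_F$-invariant function for some finite $F$. Lemma 1 and the Claim then give an active function depending only on a finite set $S$. Choose $|S|$ minimal.

This function is almost $P_S$-invariant, so the Claim applies with $F=S$. As $C'$ is closed and properly contained in $[S]$, it does not contain $S$. Thus $S\cap C'$ contradicts minimality.

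Hence $B(x)\subseteq D$ for almost all $x$. Now $[\emptyset]=\emptyset$, since otherwise $C=[\emptyset]$ violates (W2). By Lemma 1, every almost $P$-invariant Borel set is small or has small complement. The structure $\mathcal B(x)$ is determined by countably many such sets, which record the elements of $D$ that it contains and the atomic formulas they satisfy. So it is almost constant. ∎

## 4. Proof of Theorem B

**Lemma 5.** *For a closure operator of dimension $\le n$, among any $n+1$ finite sets one is contained in the closure of the union of the others.*

*Proof.* A minimal subset of the total union with the same closure has at most $n$ points. It is therefore covered by $n$ of the sets. ∎

We build a copy of $\mathcal N_n$ canonically from $\mathcal B=\mathcal B_y$. The construction is in the spirit of Katětov's construction of the Urysohn space, and uses the amalgamation idea of [BKL].

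Enumerate, up to isomorphism, the pairs $A\le A'$ in $\mathcal K_n$, allowing $A$ to be empty. For each isomorphism type of linearly ordered $M\in\mathcal K_n$ and each $k$, fix a proper extension $M^{+k}\in\mathcal K_n$ with its new points numbered. We require that, for each of the first $k$ pairs, every embedding $A\to M$ extend to an embedding $A'\to M^{+k}$. A large enough finite substructure of $\mathcal N_n$ will do.

Let $L$ be the lattice of finite closed subsets of $B$. By recursion on $|C|$, for $C\in L$, we define $k_C\ge1$ and $M_C\in\mathcal K_n$ with universe
$$\{(D,i):D\in L,\ D\subseteq C,\ i<k_D\},$$
such that $M_D\le M_C$ whenever $D\subseteq C$.

Let $M_C^-$ be the union of the universes of the $M_D$ with $D\subsetneq C$. Order it lexicographically, using the order of $\mathbb R$. For a tuple $\bar t$ from $M_C^-$, let $D(\bar t)\in L$ be the join of its first coordinates. Interpret the symbols at an $n$-tuple $\bar t$ as follows.

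- If $D(\bar t)\ne C$, interpret them as in $M_{D(\bar t)}$.
- If $D(\bar t)=C$, *let $\bar t$ list the structure*. This means: declare $R_j(\bar t)$ for $j=|M_C^-|-1$, let $s_0(\bar t),\dots,s_j(\bar t)$ enumerate $M_C^-$ in order, and put $s_i(\bar t)=t_1$ for $i>j$.

Every $M_D$ with $D\subsetneq C$ is then a substructure of $M_C^-$.

To see that $M_C^-\in\mathcal K_n$, take $n+1$ points $\bar t$. If $D(\bar t)\ne C$, they lie in $M_{D(\bar t)}\in\mathcal K_n$. Otherwise Lemma 5 gives $n$ of them whose first coordinates already have join $C$, and these generate everything.

Put $M_C=(M_C^-)^{+|C|}$, naming the new points $(C,0),\dots,(C,k_C-1)$.

Since $B$ is infinite, each member of $L$ lies in arbitrarily large members of $L$. So the directed union $M=\bigcup_CM_C$ has the extension property for $\mathcal K_n$, and $M\cong\mathcal N_n$.

Using a fixed Borel injection, label $(C,i)$ by a real coding $i$, the increasing enumeration of $C$, and the quantifier-free type of that enumeration in $\mathcal B$. Distinct points get distinct labels. The resulting copy of $\mathcal N_n$ on a set of reals depends only on $\mathcal B$. Conversely, its universe determines $\mathcal B$.

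All these steps are Borel in $y$. Back-and-forth with least witnesses, relative to an enumeration of $M$ obtained from $y$, gives an isomorphism $\mathcal N_n\to M$ in a Borel way. Composing it with the labelling gives the required reduction to $\mathsf{BKL}_n$.

Finally, $\mathsf{BKL}_n$ has locally finite dimension $\le n+1$, so it reduces to $\mathsf{BKL}_{n+1}$. ∎

## 5. Proof of Theorem A(2), and examples

Part (1) shows that (a) implies (b) and (c). Suppose that $P$ is locally finite and (a) fails.

If $[\emptyset]\ne\emptyset$, then $r(x)=\min\{x(a):a\in[\emptyset]\}$ is invariant and has small fibres. The homomorphism $x\mapsto(r(x)+k)_{k\in\mathbb N}$ refutes both kinds of ergodicity, for every $Q$.

If $[\emptyset]=\emptyset$, then $P$ is 1-free and 2-free by (N), so $n\ge2$. Let the finite closed set $C$ witness the failure of (a). Choose pairwise disjoint open intervals $U_a$, $a\in C$. For $x\in I$ put
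$$O_x=\{g|C:\ g\in P,\ x(ga)\in U_a\text{ for all }a\in C\}.$$
By (N), $C$ has infinitely many disjoint translates. So $O_x$ is infinite on an invariant Borel set that is comeager and conull.

For such $x$, consider $B(x)=\{x\circ e:e\in O_x\}\subseteq\mathbb R^C\cong\mathbb R$, with the closure operator
$$x\circ e\in\operatorname{cl}(x\circ e_1,\dots,x\circ e_k)\iff e(C)\subseteq[e_1(C)\cup\dots\cup e_k(C)].$$
This operator is locally finite, and $(B(x),\operatorname{cl})$ depends only on the orbit of $x$.

Any $n+1$ members of $O_x$ satisfy (W1), because the intervals are disjoint. So they violate (W2). As $C$ is finite, one of them lies in the closure of the others. Hence $\operatorname{cl}$ has dimension $\le n$.

Regard $\operatorname{cl}$ as a relational structure and apply Theorem B. Sending the exceptional $x$ to a fixed point, we get a Borel homomorphism from $E_{\rm inj}(P)$ to $\mathsf{BKL}_n$. Prescribing $B(x)$ forces a particular real to occur as a coordinate of $x$. So the preimage of each class is meager and null, and both (b) and (c) fail for $Q_n$. ∎

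**Example 1.** Let $V$ be a rational vector space of countably infinite dimension. For $\mathrm{GL}(V)$ acting on $V\setminus\{0\}$, closure is linear span. This group is $m$-free for all $m$ but is not locally finite. Theorem A applies for every $n$, and the theorem of [PS] applies for none.

**Example 2.** *There is a locally finite group that is weakly $m$-free for all $m$ but is not 4-free.*

Consider finite two-sorted structures consisting of points, parameters, and a $\mathcal K_2$-structure on the points for each parameter. Two members of $\mathcal K_2$ meeting in a common substructure amalgamate on their union: let every new pair list the structure. In particular, a member of $\mathcal K_2$ extends to any larger finite set. Working one parameter at a time, we see that the two-sorted class has disjoint amalgamation. For the automorphism group of its limit, closure is therefore substructure generation.

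Closure never adds parameters, and every set of points is closed. So pairwise disjoint translates of a nonempty finite closed set, which exist by (N), satisfy (W1) and (W2).

On the other hand, take four translates $\{a_i,p_i\}$, $i\le 3$, of a set consisting of a point and a parameter. Over $p_3$, one of $a_0,a_1,a_2$ is generated by the other two. So the group is not 4-free.

## 6. Proof of Theorem C

Part (2) follows quickly from a result of [BFKL], recalled in [PS, Remark 7]. There is a surjection $\kappa:\mathbb N\to\mathbb N$ such that every $\sigma\in\mathrm{Sym}(\mathbb N)$ has a lift $q\in Q_n$ with $\kappa q=\sigma\kappa$. So $x\mapsto x\circ\kappa$ is a homomorphism from $E_{\rm inj}(P)$ to $E(Q_n)$. It preserves the range of $x$, so preimages of classes are meager.

For part (1), we adapt the model-theoretic argument that derives weak elimination of imaginaries from 3-amalgamation. By disjoint amalgamation, closed sets are exactly substructures. We use disjoint 3-amalgamation, as defined in [PS, §2.3], in this form.

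**(T)** Let $C\subseteq F$ be finite closed sets, and let $g,h\in P_C$ satisfy $F\cap gF=F\cap hF=C$. Put $K=[F\cup hF]$ and $L=[F\cup gF]$. Then there are $u\in P_F$ and $v\in gP_F$, agreeing on $hF$, such that
$$L\cap uK=F,\qquad L\cap vK=gF,\qquad uK\cap vK=uhF.$$

To obtain (T), take the partial cube over $C$ with vertices $F,gF,hF$ and edges $L,K,K$. The vertex $gF$ maps into the second copy of $K$ by $g^{-1}$, and all other maps are inclusions. Embed a disjoint amalgam into the limit over $L$, and extend the two embeddings of $K$ to automorphisms.

**Sections.** Let $f$ be a Baire measurable homomorphism into a free Borel $Q$-space. Change it on a meager set to make it Borel on $X$. By freeness, the equation $f(gx)=\alpha(g,x)f(x)$ defines a partial Borel cocycle $\alpha$. For each $g$, it is defined at comeager many $x$.

A *section* is a partial Borel map $b:X\to\mathbb N$, taken modulo meager sets. The group $P$ acts on sections by
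$$(gb)(gx)=\alpha(g,x)\,b(x),$$
and likewise on maps whose values are finite subsets of $\mathbb N$. A finite set $F$ *supports* $b$ if $P_F$ fixes $b$. If $F,F'$ support $b,b'$, then Lemma 1 shows that the set $\{b=b'\}$, where both are defined and equal, depends only on $[F\cup F']$.

For $l\in\mathbb N$ and a coset $hP_F$, put $b(x)=a$ if $\alpha(g,x)a=l$ for comeager many $g\in hP_F$. By the cocycle identity, $F$ supports $b$. As in Lemma 3, for generic $x$ the values of these countably many sections cover $\mathbb N$.

Call a section *bad* if its domain is nonmeager and it agrees with each $P$-fixed section only on a meager set. Badness is preserved by translation, restriction to a nonmeager subset of the domain, and countable unions of compatible sections.

**No bad section has a finite support.** Suppose otherwise. Choose a bad section $b$ with a closed support $F$ of least possible size. Then $F\ne\emptyset$. Take $g_0,\dots,g_n$ satisfying (W1) and (W2) for $F$. By Lemmas 1 and 4, the sections $g_jb$ have a nonmeager common domain.

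On a nonmeager set, the tuple $(g_jb(x))_{j\le n}$ lies in a single $Q$-orbit $O\subseteq\mathbb N^{n+1}$. Since $\dim Q\le n$, there are $i,k$ such that every fibre of $O$ along coordinate $i$ has size at most $k$. Let $c(x)$ be the fibre over $(g_jb(x))_{j\ne i}$. Then $G=[\bigcup_{j\ne i}g_jF]$ supports $c$.

Replace $b,F$ by $g_ib,g_iF$. Now $C=F\cap G$ is a proper closed subset of $F$. By Lemma 1, $b(x)\in c(x)$ generically on some box $U$ on $[F\cup G]$.

By (N), choose $h_0,\dots,h_k\in P_G$ moving $[F\cup G]\setminus G$ to pairwise disjoint sets. The boxes $h_jU$ have nonempty intersection, on which generically all the $h_jb(x)$ lie in $c(x)$. So two of these sections agree on a nonmeager set. Translating, we get $h\in P_G$ such that $F\cap hF=C$ and $\{b=hb\}$ is nonmeager.

Hence $b=hb$ generically on a box $V$ on $K=[F\cup hF]$. Let $V_0$ keep only the constraints of $V$ on $F$. The domain of $b$ depends only on $F$, so it is comeager in $V_0$. We claim that
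$$b=gb\text{ generically on }V_0\cap gV_0,\quad\text{for all }g\in P_C.\tag{1}$$

First suppose $F\cap gF=C$. If (1) fails, then $\{b=gb\}$ is meager in some box $W\subseteq V_0\cap gV_0$ on $L=[F\cup gF]$. Take $u,v$ from (T). The three intersection identities show that $W\cap uV\cap vV\ne\emptyset$. Generically on this set,
$$b=ub=uhb=vhb=vb=gb,$$
a contradiction.

For general $g$, let $W\subseteq V_0\cap gV_0$ be any box. Choose $g'\in P_C$ moving $F\setminus C$ off $F\cup gF$ and off the constrained coordinates of $W$. Then $W\cap g'V_0\ne\emptyset$. The first case, applied to $g'$ and $g^{-1}g'$, gives $b=g'b=gb$ generically there. This proves (1).

The countably many sections $g(b|V_0)$, $g\in P_C$, are thus pairwise compatible. Their union is bad and is supported by $C$. This contradicts minimality.

**Conclusion.** Since $[\emptyset]=\emptyset$, Lemma 1 shows that a $P$-fixed section with nonmeager domain has comeager domain, and that two distinct such sections differ generically. By the countable chain condition there are only countably many of them, say $d_i$.

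Restrict a finitely supported section to the set where it differs from every $d_i$. The result is finitely supported, so it is not bad, and its domain must be meager. Hence the $d_i(x)$ enumerate $\mathbb N$ without repetition for generic $x$.

This defines $\pi(x)\in\mathrm{Sym}(\mathbb N)$ with $\pi(gx)=\alpha(g,x)\pi(x)$. The coset $Q\pi(x)$ is almost invariant, so it is generically equal to some $Q\pi_0$. Put $q(x)=\pi(x)\pi_0^{-1}\in Q$. Then $q(x)^{-1}f(x)$ is almost invariant, hence generically constant. So $f$ maps a comeager set into one orbit. ∎

## 7. Proof of Theorem D

We use these standard facts about countable Borel equivalence relations [DJK, JKL].

- Hyperfiniteness passes to subrelations, and from a Borel set to its saturation.
- A hyperfinite relation is generated by a Borel automorphism.
- The tail equivalence relation of a countable-to-one Borel map is hyperfinite.
- A free action of $F_2$ preserving a nonzero finite measure is not hyperfinite.

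Let $\Gamma=\Delta_1*\Delta_2$ with $\Delta_i\cong F_2$. Fix a free, ergodic, measure-preserving Borel action of $\Gamma$ on a standard probability space $T$, with orbit relation $E_T$. Give $T^{\mathbb N}$ the product measure. The product relation $E_T^{\mathbb N}$ is the orbit relation of $\Gamma^{\mathbb N}$.

**Proposition 6.** $E_T^{\mathbb N}\not\le_B\mathsf{BKL}_2$.

*Proof.* Suppose $f:T^{\mathbb N}\to I$ is a Borel reduction. For $y\in I$, let $\mathcal B_y$ be the copy of $\mathcal N_2$ labelled by $y$. Put $\mathcal B(x)=\mathcal B_{f(x)}$, and let $\operatorname{cl}$ denote substructure generation.

*Step 1: a finite tuple codes $x_0$.* The set
$$\{(y,x_0):x\in T^{\mathbb N},\ \mathcal B_y=\mathcal B(x)\}$$
is analytic with countable sections. By Lusin's theorem, it is covered by the graphs of countably many Borel maps $h_l:I\to T$ [K, 35.13, 18.10].

Say that a tuple $\bar b$ of length $j$ *$l$-codes* $t$ in $\mathcal B(x)$ if there is $y$ with $\mathcal B_y=\mathcal B(x)$ and $y|j=\bar b$ such that $h_l(qy)=t$ for comeager many $q$ in the pointwise stabilizer of $\{0,\dots,j-1\}$ in $Q_2$.

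Any two $y$ with $\mathcal B_y=\mathcal B(x)$ and $y|j=\bar b$ differ by an element of this stabilizer. So the choice of $y$ is irrelevant, and $\bar b$ $l$-codes at most one point. Coding is a Borel relation, since $y$ can be found by applying a fixed countable dense subset of $Q_2$ to $f(x)$.

The sets $\{q:h_l(qf(x))=x_0\}$ cover $Q_2$. One of them is comeager in a right coset of such a stabilizer. Hence $x_0$ is always $l$-coded in $\mathcal B(x)$ by some tuple, for some $l$.

Let $G_k\le\Gamma^{\mathbb N}$ consist of the elements that are trivial in the first $k$ coordinates. As in Lemma 3, take the generic values of the maps $g\mapsto f(gx)(i)$ on cosets of the $G_k$. This gives countably many Borel functions, each invariant under some $G_k$, whose values cover $B(x)$ for every $x$.

So there are $k\ge1$, $l$, and a $G_k$-invariant Borel map $\bar b:T^{\mathbb N}\to\mathbb R^j$ such that
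$$A=\{x:\bar b(x)\ l\text{-codes }x_0\text{ in }\mathcal B(x)\}$$
has positive measure. The set $A$ is $G_k$-invariant.

*Step 2: an infinite proper closed set.* Let $\Gamma$ act on $T^{\mathbb N}$ through coordinate $0$, and let $R$ be its orbit relation restricted to $A$. On each $R$-class, $\mathcal B$ is constant and $\bar b$ is injective.

Let $H(x)$ be the closure of all entries of the tuples $\bar b(x')$ with $x'\mathrel Rx$. By recurrence, almost every $R$-class is infinite. So $H(x)$ is almost always infinite.

We claim that $A'=\{x\in A:H(x)=B(x)\}$ is null. Evaluate all terms at the entries of the tuples $\bar b(\gamma x)$ with $\gamma x\in A$. Since $\Gamma$ commutes with $G_k$, this gives a $G_k$-invariant Borel enumeration of $H(x)$. On $A'$, this enumeration and its atomic diagram determine $\mathcal B(x)$, and hence the $E_T^{\mathbb N}$-class of $x$.

Fix $x|k$. The group $G_k$ acts ergodically on the remaining coordinates. So the corresponding section of $A'$ lies, up to a null set, in one $E_T^{\mathbb N}$-class. It is therefore null, and Fubini proves the claim.

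Discard an $R$-invariant null set, so that $H(x)$ is always infinite and proper. Choose $c(x)\in B(x)\setminus H(x)$ in a Borel way.

*Step 3: a linear preorder with hyperfinite levels.* For finite sets $C,C',C''$, Lemma 5 gives
$$C\not\subseteq\operatorname{cl}(C'\cup C'')\ \Longrightarrow\ \operatorname{cl}(C\cup C')\text{ and }\operatorname{cl}(C\cup C'')\text{ are comparable}.\tag{2}$$
On each $R$-class, define
$$x\preceq x'\iff c(x)\in\operatorname{cl}(H\cup\{c(x')\}).$$
This preorder is total: apply (2) to $\{a\},\{c(x)\},\{c(x')\}$, where $a\in H\setminus\operatorname{cl}(c(x),c(x'))$. Let $S\subseteq R$ be the associated equivalence relation. We show that $S$ is hyperfinite.

By (2), $\mathcal C_x=\{\operatorname{cl}(c(x),a):a\in H\}$ is a chain of finite sets. Its union is $\operatorname{cl}(H\cup\{c(x)\})$. If $x\mathrel Sx'$, then $c(x')\in\operatorname{cl}(c(x),a)$ for all but finitely many $a\in H$, and symmetrically. Hence $\mathcal C_x$ and $\mathcal C_{x'}$ differ in finitely many members.

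Put $x\mathrel{S_m}x'$ if $x=x'$, or if all of the following hold:

- $x\mathrel Sx'$;
- $\mathcal C_x$ and $\mathcal C_{x'}$ have the same members of size at least $m$;
- all these members contain the entries of $\bar b(x)$ and $\bar b(x')$.

These Borel equivalence relations increase to $S$. Their classes are finite because $\bar b$ is injective on $R$-classes. So $S$ is hyperfinite.

*Step 4: subrelations transverse to $S$ are hyperfinite.* Let $R'\subseteq R$ be a Borel equivalence relation on a Borel subset of $A$, such that $R'\cap S$ is equality. Then $\preceq$ linearly orders each $R'$-class. Let $C(x)$ consist of $c(x)$ and the entries of $\bar b(x)$.

If $x',x''\prec x$, then $c(x)\notin\operatorname{cl}(C(x')\cup C(x''))$. By (2), the finite sets
$$\operatorname{cl}(C(x)\cup C(x')),\qquad x'\mathrel{R'}x,\quad x'\prec x,$$
form a chain. By Lusin–Novikov, choose in a Borel way a point $p(x)=x'$ giving its least member. Put $p(x)=x$ if $x$ is least in its $R'$-class.

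Fix an $R'$-class and a finite closed set $D$. The set $W_D$ of points $x$ in the class with $C(x)\subseteq D$ is finite. If $x\in W_D$ is not its least element, then $p(x)\in W_D$ and $p(x)\prec x$. So every point of $W_D$ reaches $\min W_D$ under iteration of $p$.

Any two points of the class lie in a common $W_D$. Thus $R'$ is the tail equivalence relation of $p$, and it is hyperfinite.

*Step 5: the contradiction.* Let $R_i$ be the orbit relation of $\Delta_i$ restricted to $A$.

Suppose $S\cap R_i$ has finite classes on a set of positive measure. A Borel transversal $A''$ for these classes has positive measure, and $R_i|A''$ is hyperfinite by Step 4. Then the free action of $\Delta_i$ on the saturation of $A''$ is hyperfinite, which is impossible.

So, off an $R$-invariant null set, both relations $S\cap R_i$ have only infinite classes. They are hyperfinite, so they are generated by aperiodic Borel automorphisms $\tau_1,\tau_2$, which preserve the measure. Each nonzero power of $\tau_i$ moves every point by a nonidentity element of $\Delta_i$.

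Since $\Delta_1*\Delta_2$ acts freely, $\tau_1$ and $\tau_2$ generate a free action of $F_2$. Its orbit relation lies in the hyperfinite relation $S$, a contradiction. ∎

**Proof of Theorem D(1).** By Proposition 6 and [PS, Theorem 4], it suffices to reduce $E_T^{\mathbb N}$ to ${=^+}{\restriction}Z$. Put $W=\bigsqcup_{k\ge1}T^k$. The countable set
$$W_x=\{(\gamma_0x_0,\dots,\gamma_{k-1}x_{k-1}):k\ge1,\ \gamma_i\in\Gamma\}$$
is a complete invariant for $E_T^{\mathbb N}$. Truncating and translating tuples gives Borel maps $t_m:W\to W$, $m\ge1$, such that of any two points of $W_x$, one is a $t_m$-image of the other.

Fix a Borel injection $\iota_0:W\to2^{\mathbb N}$. Define $\iota:W\to2^{\mathbb N}$ by
$$(\iota w)_0=\iota_0w,\qquad(\iota w)_m=\iota(t_mw)\quad(m\ge1).$$
This is a recursion on the bit position, because $2^m(2i+1)-1>i$ for $m\ge1$. The map $\iota$ is a Borel injection, and $\iota(W_x)$ is an infinite clique. Enumerating this clique gives the reduction. ∎

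**Proof of Theorem D(2).** We use a Borel version of Ditor's construction of a 2-ladder of size $\aleph_1$ [D]. Let each real $z$ code, in a Borel way, a sequence $J_0(z)\subseteq J_1(z)\subseteq\cdots$ of finite sets of reals. Arrange that every such sequence has uncountably many codes. Put $J(z)=\bigcup_kJ_k(z)$.

Write $w\lhd z$ if:

- $w\notin J(w)$, $z\notin J(z)$, and $J(w)\cup\{w\}\subseteq J(z)$;
- whenever $w\in J_k(z)$, the set $J_k(z)\cap J(w)$ equals some $J_l(w)$.

By Lusin–Novikov, choose Borel maps $f_m$ whose values at $z$ enumerate $\{z\}\cup\{w:w\lhd z\}$. Let $Z'$ be the resulting set of enumerations of cliques.

Let $B$ be a clique with $z\notin J(z)$ for all $z\in B$; this is automatic if $|B|\ge2$. Since $w\lhd z$ implies $J(w)\subsetneq J(z)$, the relation $\lhd$ linearly orders $B$. The set of predecessors of $z$ is $B\cap J(z)$.

Call a finite subset of $B$ *closed* if it is empty or has the form $(B\cap J_k(z))\cup\{z\}$ with $z\in B$. Then:

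- initial segments of closed sets are closed;
- closed sets with the same maximum are comparable;
- every nonempty finite set lies in a closed set with the same maximum.

The intersection of two closed sets is closed: if it is nonempty, truncate both sets at its maximum. So we obtain a locally finite closure operator. If $a,b\lhd z$, then $\operatorname{cl}(a,z)$ and $\operatorname{cl}(b,z)$ are comparable, so the dimension is at most $2$. By Theorem B, ${=^+}{\restriction}Z'\le_B\mathsf{BKL}_2$.

It remains to find an uncountable clique. We construct $z_\beta$ for $\beta<\omega_1$, with $J(z_\beta)=\{z_\gamma:\gamma<\beta\}$. At stage $\beta$, write the countable clique built so far as the union of a nondecreasing sequence of closed sets. Let $z_\beta$ be a new real coding that sequence. Since initial segments of closed sets are closed, $z_\gamma\lhd z_\beta$ for all $\gamma<\beta$. ∎

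**Proof of Theorem D(3).** The relation ${=^+}{\restriction}Z'$ is unpinned, and $\mathsf{BKL}_2$ does not reduce to it by Theorem A. By part (2), a relation that does not reduce to $\mathsf{BKL}_2$ does not reduce to ${=^+}{\restriction}Z'$ either. ∎
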